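\documentclass{article}

\title{$P$-adic $L$-functions: the exact order of vanishing for $t$-modules and Dirichlet-Goss $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\muss}{\mu^{\mathrm{ss}}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
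\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
We determine the order of vanishing at $z=1$ of the $P$-adic $L$-series of every Anderson $t$-module over the ring of integers of a finite extension of $\F_q(\theta)$. It is a sum of local terms at infinity, one for each composition factor of the $t$-motive. We also prove that the trivial zeros of $P$-adic Dirichlet-Goss $L$-series at positive integers are simple for all characters, which answers a question of Krell Calvo, and we give the exact order for all Artin representations.
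\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, let $A=\F_q[\theta]$, and let $P\in A$ be monic and irreducible. A Dirichlet character of type $s$ is a map $\chi(a)=a(\eta_1)\cdots a(\eta_s)$ with $\eta_1,\ldots,\eta_s\in\overline{\F}_q$. For an integer $n\geq1$, its $P$-adic Dirichlet-Goss $L$-series is
$$L_P(n,\chi,z):=\sum_{a\text{ monic},\ P\nmid a}\frac{\chi(a)}{a^n}z^{\deg a}.$$
This power series in $z$ converges $P$-adically at $z=1$. For $s=0$, its value there is the $P$-adic Carlitz zeta value.

Series of this kind are attached to all Anderson modules. Put $K=\F_q(\theta)$ and $K_\infty=\F_q((1/\theta))$. Let $F/K$ be a finite extension with ring of integers $\OF$, and put $F_\infty=F\otimes_KK_\infty$. An Anderson module $E/\OF$ of dimension $n$ is given by a twisted polynomial
$$E_\theta=E_0+E_1\tau+\cdots+E_D\tau^D\in\Mat_{n\times n}(\OF)\{\tau\}$$
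with $E_0-\theta$ nilpotent. Replacing $\tau$ by $z\tau$ gives the $z$-twist $\Et$ of Angl\`es and Tavares Ribeiro \cite{ATR}. With $\widetilde A=\F_q(z)A$ and $\widetilde{\OF}=\F_q(z)\OF$, one sets
$$L_P(\Et/\widetilde{\OF}):=\prod_{Q\neq P}\frac{[\Lie_{\Et}(\widetilde{\OF}/Q\widetilde{\OF})]_{\widetilde A}}{[\Et(\widetilde{\OF}/Q\widetilde{\OF})]_{\widetilde A}}\in K[[z]].$$
Here $Q$ runs over the monic irreducible polynomials, and the brackets denote monic generators of Fitting ideals. Lucas \cite{Luc} proved that this series converges $P$-adically on the closed unit disc. Its value $L_P(E/\OF)$ at $z=1$ may be zero. The goal of this article is to compute the order of that zero.

Let us recall what is known. Lucas showed that $L_P(E/\OF)=0$ when $\exp_E$ is not injective on $\Lie_E(F_\infty)$, and conjectured the converse. Caruso and Gazda \cite{CG} conjectured, in the language of $t$-motives, that the order is the same for all $P$. Drinfeld modules over $A$ are studied in \cite{Luc,CGL24}. Krell Calvo \cite{KC} proved both conjectures for the $A$-finite modules $E/A$ of rank $1$ whose dual $t$-motive $N$ satisfies $\sigma N\subseteq(t-\theta)N$. By computing at $P=\theta$, he deduced that the zero is simple for Carlitz zeta values, for Pellarin $L$-series, and for the Dirichlet characters such that $(\eta_1,\ldots,\eta_s)$ avoids a certain hypersurface. Caruso, Gazda and Lucas then proved a lower bound for the order, valid for all effective Anderson motives \cite[Theorem 4.14]{CGL26}.

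We give an exact formula, with no hypothesis on $E$, $F$ or $P$. Let $M_E$ be the dual of the rational $t$-motive of the Weil restriction of $E$ to $A$ (see Section \ref{sec:anderson}). We view it as a finite-dimensional vector space over $K(x)$, where $x$ is a new variable, with an operator $\tau$ that is semilinear for $f(x)\mapsto f(x^q)$. For any such space $M$, put
$$\mu(M):=\dim_K\{v\in M\otimes_{K(x)}K((1/x)):(1-\tau)^jv=0\text{ for some }j\}.$$
This number depends only on the completion of $M$ at infinity.

\begin{theoremA}[Theorem \ref{th:anderson}]\label{thA}
Let $E/\OF$ be an Anderson module, and let $M_1,\ldots,M_h$ be the composition factors of $M_E$. For every $P$,
$$\ord_{z=1}L_P(\Et/\widetilde{\OF})=\mu(M_1)+\cdots+\mu(M_h).$$
\end{theoremA}

In particular, the order does not depend on $P$. The invariant $\mu$ counts periods. Indeed, we will see that $\mu(M_E)$ equals
$$\mu(E):=\rank_A\ker\Big(\exp_E\text{ on }\Lie_E\big(F_\infty\otimes_{\F_q}\F_{q^e}\big)\Big),\qquad e\text{ a large power of }p.$$
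We say that $E$ has \emph{tame periods} if the kernel of $\exp_E$ on $\Lie_E(F\otimes_KK')$ has rank $\dim M_E$ for some finite tamely ramified extension $K'/K_\infty$. This holds, for instance, if $E/A$ is abelian and uniformizable and its periods generate a tame extension of $K_\infty$.

\begin{theoremA}[Theorem \ref{th:periods} and Proposition \ref{prop:example}]\label{thB}
Suppose that $M_E$ is semisimple or that $E$ has tame periods. Then
$$\ord_{z=1}L_P(\Et/\widetilde{\OF})=\mu(E),$$
and $L_P(E/\OF)=0$ if and only if $\exp_E$ is not injective on $\Lie_E(F_\infty)$. For every $q\geq3$, both conclusions fail for some abelian module $E/A$ of rank $2$.
\end{theoremA}

For all abelian (equivalently \cite{Mau}, $A$-finite) modules $E/A$ of rank $1$, the order is therefore $0$ or $1$.

Let us return to Dirichlet characters. Krell Calvo proved that $L_P(n,\chi,1)=0$ exactly when $n\equiv s\pmod{q-1}$, and asked whether this zero is simple for \emph{all} characters. This was known for $n=1$ \cite{ATR} and for $s<q-1$ \cite{KC}. The answer is positive.

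\begin{theoremA}[Theorem \ref{th:dirichlet}]\label{thC}
For every $P$, every $n\geq1$ and every Dirichlet character $\chi$ of type $s\equiv n\pmod{q-1}$,
$$\ord_{z=1}L_P(n,\chi,z)=1.$$
\end{theoremA}

There is also a non-abelian version. Let $I_\infty$ be the inertia subgroup of $\Gal(K_\infty^{\rm sep}/K_\infty)$, and let $\kappa$ be the $\F_q^*$-valued character through which this Galois group acts on the Carlitz period $\widetilde\pi$.

\begin{theoremA}[Theorem \ref{th:artin}]\label{thD}
Let $W$ be an Artin representation of $\Gal(K^{\rm sep}/K)$ over $\overline{\F}_q$, with semisimplification $W^{\rm ss}$. For every $P$ and every $n\geq1$, the order of $L_P(n,W,z)$ at $z=1$ is the algebraic multiplicity of $1$ as an eigenvalue of Frobenius on $\Hom_{I_\infty}(W^{\rm ss},\kappa^n)$.
\end{theoremA}

All four theorems follow from one statement about matrices, Theorem \ref{th:main}. To prove it, we write the $L$-series as a finite determinant and remove a factor $(1-z)^\mu$. At $z=1$, what remains is a polynomial in $P$-adic values of Mahler functions. The non-vanishing of the $\infty$-adic Euler product shows that this polynomial is not identically zero. For a simple motive, we show that the values are algebraically independent.

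Several ingredients come from earlier work. The determinant formula is a variant of the class formulas of \cite{Tae,Fan,Dem,Luc}, in the spirit of V.~Lafforgue \cite{Laf}. Equation \eqref{eq:split} below is the mechanism behind the reduced class formula of Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT}, on which \cite{KC} is based. The idea of viewing logarithms as Mahler values is due to Denis \cite{Den}, and our transcendence input is a theorem of Fernandes \cite{Fer}. Transcendence was used to prove non-vanishing of $P$-adic $L$-values by Angl\`es, Taelman and Bosser \cite{AT}. For recent independence results on $P$-adic polylogarithms, see \cite{Che,Mat}.

\section{Background and notation}\label{sec:background}

In addition to the notation of the introduction:
\begin{itemize}
\item $\C_\infty$ is a completed algebraic closure of $K_\infty$, with $|\theta|=q$;
\item $\C_P$ is its $P$-adic analogue, with absolute value $|\cdot|_P$, and $d:=\deg P$;
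\item $k$ is an algebraic closure of $K$, with fixed $K$-embeddings in $\C_\infty$ and $\C_P$;
\item $\cK:=k((1/x))$, and $\deg$ denotes the degree in $x$, extended to vectors and matrices by taking the maximum;
\item $a(x)\in\F_q[x]$ is obtained from $a\in A$ by substituting $x$ for $\theta$;
\item $\varphi$ is the substitution $f(x)\mapsto f(x^q)$, which fixes $k$, $\C_\infty$ and $\C_P$;
\item $\|\cdot\|$ is the Gauss norm on the Tate algebra $\C_\infty\langle x\rangle$, extended to its fraction field and to matrices. Note that $\|\varphi(f)\|=\|f\|$.
\end{itemize}

\begin{defin}
Let $K\subseteq k'\subseteq k$ be a field. A \emph{$\tau$-module} over $k'(x)$ is a finite-dimensional $k'(x)$-vector space $M$ with a $\varphi$-semilinear map $\tau:M\to M$. Its submodules are the $\tau$-stable subspaces. We set
$$V(M):=\bigcup_{j\geq1}\ker\big((1-\tau)^j\text{ on }M\otimes k'((1/x))\big),\qquad\mu(M):=\dim_{k'}V(M).$$
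We write $\muss(M)$ for the sum of the $\mu(M_i)$ over the composition factors $M_i$ of $M$.
\end{defin}

For $\Phi\in\Mat_{r\times r}(k(x))$, let $M_\Phi$ be $k(x)^r$ with $\tau f=\Phi\varphi(f)$. Then
$$\tau^mf=\Phi_m\varphi^m(f),\qquad\Phi_m:=\Phi\,\varphi(\Phi)\cdots\varphi^{m-1}(\Phi).$$

\begin{lemma}\label{lem:mu}
Let $M$ be a $\tau$-module over $k'(x)$.
\begin{enumerate}
\item We have $\mu(M)\leq\muss(M)\leq\dim M$, and $\mu(M)=\muss(M)$ if $M$ is semisimple.
\item Both $\mu(M)$ and $\muss(M)$ are unchanged when $k'$ is extended to $k$.
\item Let $r=1$ and $\Phi=cx^ju$, with $c\in k^*$ and $u\in1+x^{-1}k[[1/x]]$. Then $\mu(M_\Phi)=1$ if $c=1$ and $q-1\mid j$, and $\mu(M_\Phi)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $e$ is a power of $p$, then $(1-\tau)^e=1-\tau^e$. The fixed field of $\varphi^e$ in $k'((1/x))$ is $k'$. By considering a shortest linear relation, we see that $\tau^e$-invariant vectors which are independent over $k'$ are independent over $k'((1/x))$. Hence $\mu(M)\leq\dim M$. The rest follows because $V$ is an additive left exact functor.

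2. Choose a basis $(v_i)$ of $V(M)$ in reduced echelon form, so that $c_i(v_j)=\delta_{ij}$ for suitable coefficient functionals $c_i$. Let $v\in V(M\otimes_{k'}k)$. Applying a $k'$-linear form $k\to k'$ to all coefficients of $v-\sum c_i(v)v_i$ gives an element of $V(M)$ killed by every $c_i$, hence zero. Thus $v=\sum c_i(v)v_i$, which proves the assertion for $\mu$.

For $\muss$, we may assume that $M$ is simple. A composition series of $M\otimes_{k'}k$ is defined over a finite extension $k''/k'$. Let $M_i$ be its factors over $k''(x)$. Viewed over $k'(x)$, each $M_i$ is a subquotient of $M^{\oplus[k'':k']}$. It is therefore isomorphic to $M^{\oplus n_i}$, with $\sum n_i=[k'':k']$. This gives $[k'':k']\mu(M_i)=n_i\mu(M)$, and so $\sum\mu(M_i)=\mu(M)$.

3. If $f=\Phi\varphi(f)$ and $f\neq0$, comparing leading terms gives $c=1$ and $j=(1-q)\deg f$. Conversely, under these conditions $x^{j/(1-q)}\prod_{i\geq0}\varphi^i(u)$ is a solution.
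\end{proof}

\begin{defin}
A matrix $\Phi\in\Mat_{r\times r}\big(k[x,\frac1{x-\theta}]\big)$ is \emph{contracting} if $\|\Phi_m\|\to0$.
\end{defin}

Let $\Phi$ be a matrix of rational functions without poles in $\overline{\F}_q$, and let $Q\in A$ be monic irreducible with a root $\xi$. Since $(\tau f)(\xi)=\Phi(\xi)f(\xi^q)$, we have
$$e_Q(z):=\det\big(1-z\tau\mid(k[x]/Q(x))^r\big)=\det\big(1-z^{\deg Q}\Phi_{\deg Q}(\xi)\big).$$
We define the formal power series
$$L(\Phi,z):=\prod_Qe_Q(z)^{-1},\qquad L_P(\Phi,z):=e_P(z)L(\Phi,z).$$

\begin{lemma}\label{lem:euler}
If $\Phi$ is contracting, all non-constant coefficients of $e_Q(z)$ and of $L(\Phi,z)$ have absolute value $<1$ in $\C_\infty$. In particular, $e_Q(1)\neq0$.
\end{lemma}

\begin{proof}
The poles $\theta^{1/q^i}$ of $\Phi_m$ lie outside the closed unit disc. Hence $\Phi_{\deg Q}(\xi)^m=\Phi_{m\deg Q}(\xi)$ tends to $0$, and the eigenvalues of $\Phi_{\deg Q}(\xi)$ have absolute value $<1$.
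\end{proof}

We will use the following two results. The first is Anderson's trace formula \cite{And00} for the affine line; see \cite[Section 8.3]{BP} for general coefficient rings.

\begin{theorem}[Trace formula]\label{th:trace}
Let $\Psi=\sum_l\Psi^{(l)}x^l\in\Mat_{r\times r}(k[x])$, with $\Psi^{(l)}=0$ for $l<0$. For all large $J$,
$$L(\Psi,z)=\det\big(\delta_{ij}\mathrm{I}_r-z\Psi^{(qj-i)}\big)_{1\leq i,j\leq J}.$$
\end{theorem}

\begin{theorem}[Fernandes]\label{th:fernandes}
Let $k'/K$ be finite and let $b\geq2$ be an integer. Let $y(u)$ be a vector of power series in $k'[[u]]$ that converge near $0$ in $\C_P$. Suppose $y(u^b)=C(u)y(u)$, where $C$ is an invertible matrix over $k'(u)$. Let $\alpha\in k$ be such that $0<|\alpha|_P<1$ and no $\alpha^{b^j}$, $j\geq0$, is a pole of $C$ or $C^{-1}$. Then
$$\operatorname{trdeg}_{k'}k'(y(\alpha))=\operatorname{trdeg}_{k'(u)}k'(u,y(u)).$$
\end{theorem}

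\begin{proof}
This is the main theorem of \cite{Fer}, which is stated for finite extensions of $\F_q(T)$ and the $1/T$-adic absolute value. We apply it with $T=1/P$.
\end{proof}

\section{A determinant formula}\label{sec:det}

In this section $\Phi$ is contracting. Let $N\geq1$ be any integer such that $(x-\theta)^N\Phi$ is polynomial and $(q-1)(N+1)>\deg\Phi$. Let
\begin{itemize}
\item $\cP:=k[x]^r$ and $\cL:=\bigoplus_{i=1}^N(x-\theta)^{-i}k^r$;
\item $\cB:=\cP\oplus\cL=(x-\theta)^{-N}\cP$;
\item $\cN:=x^{-N-1}k[[1/x]]^r$, so that $\cK^r=\cB\oplus\cN$;
\item $f\mapsto[f]$ be the projection $\cK^r\to\cB$ with kernel $\cN$;
\item $\cS\subset k(x)^r$ be the space of vectors whose finite poles lie among the $\theta^{1/q^i}$, $i\geq0$, the pole at $\theta$ having order at most $N$;
\item $\pp$ denote the principal part at $x=\theta$, so that $\pp(\cS)=\cL$.
\end{itemize}
We have $\tau\cP\subseteq\cB$ and $\tau\cS\subseteq\cS$. On $\cN$ the map $\tau$ strictly lowers the degree, so $1-\tau$ is bijective on $\cN$. For $b\in\cS$, define
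$$\Log_z(b):=\sum_{i\geq0}z^i\pp(\tau^ib)\in\cL[[z]].$$
We extend all these maps $k[z]$-linearly. Then $\Log_z((1-z\tau)f)=\pp f$ for $f\in\cS$.

Let $m\geq1$ satisfy $q^m\geq N$. Define $k$-linear maps $a_m:\cS\to\cL$ and $B_m:k^r\to\cL$ by
$$a_m(b):=\sum_{i<m}\pp(\tau^ib),\qquad B_m(y):=\pp(\Phi_my).$$
The pole of $\Phi_m$ at $\theta$ has order at most $N$, and $x^{q^m}-\theta^{q^m}=(x-\theta)^{q^m}$. So if $g$ is a vector of functions analytic at $\theta^{q^m}$, then
\begin{equation}\label{eq:split}
\pp(\tau^mg)=B_m\big(g(\theta^{q^m})\big).
\end{equation}

\subsection{The $\infty$-adic side}

For $\ell\in\cL$, put $\nu\ell:=\tau\ell-[\tau\ell]\in\cN\cap\cS$ and
$$\mathcal D(z)\ell:=\Log_z\big([(1-z\tau)\ell]\big)=\ell+z\Log_z(\nu\ell).$$

\begin{prop}\label{prop:det}
The series $\mathcal D(z)\in\operatorname{End}(\cL)[[z]]$ is entire over $\C_\infty$, and
$$L(\Phi,z)=\det\mathcal D(z).$$
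\end{prop}

\begin{proof}
We extend scalars to $\C_\infty$ and use the Fredholm theory of \cite[Sections 5--7]{Ser}. Fix $R\in q^{\mathbb Q}$ with $|\theta|^{1/q}<R<|\theta|$. Let $\cH$ be the Banach space of vectors $\sum_{j\geq1}c_jx^{-j}$, with $c_j\in\C_\infty^r$, that converge on $|x|\geq R$. The operator $\varphi$ is compact on $\cH$.

For a matrix $\Psi$ analytic on $|x|\leq R$, let $T_\Psi f$ be the part of negative degree in the Laurent expansion of $\Psi\varphi(f)$ on the circle $|x|=R$. This is a compact operator on $\cH$, depending continuously on $\Psi$. If $\Psi$ is a polynomial, the blocks of its matrix are the $\Psi^{(qj-i)}$. Theorem \ref{th:trace} then gives $\det(1-zT_\Psi)=L(\Psi,z)$. The coefficients of both sides are continuous in $\Psi$. Taking for $\Psi$ the Taylor polynomials of $\Phi$ at $0$ and passing to the limit, we obtain
$$\det(1-zT_\Phi)=L(\Phi,z).$$

Let $\cN^{\rm an}:=(x-\theta)^{-N}\cH$. It is stable under $\tau$, because $|\theta|^{1/q}<R$. The map $f\mapsto f-[f]$ is an isomorphism $\cH\to\cN^{\rm an}$, with inverse $\lambda\mapsto\lambda-\pp\lambda$. For $f\in\cH$, the vector $T_\Phi f$ is obtained from $\tau f$ by subtracting its polynomial part and its principal part at $\theta$. Hence $T_\Phi f-[T_\Phi f]=\tau f-[\tau f]$, and $T_\Phi$ corresponds to the operator
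$$\lambda\longmapsto\tau\lambda-\nu(\pp\lambda)$$
on $\cN^{\rm an}$. In particular, $\tau$ is compact on $\cN^{\rm an}$. It lowers the degree, so it has no nonzero eigenvalue. Its Fredholm determinant is therefore $1$, and $(1-z\tau)^{-1}=\sum z^i\tau^i$ is entire. Consequently
$$L(\Phi,z)=\det\big(1+z(1-z\tau)^{-1}\nu\pp\mid\cN^{\rm an}\big)=\det\big(1+z\pp(1-z\tau)^{-1}\nu\mid\cL\big).$$
The last operator is $\mathcal D(z)$.
\end{proof}

\begin{cor}\label{cor:infinity}
\begin{enumerate}
\item The space $\cL$ is spanned by $B_m(k^r)$ and the vectors $a_m([(1-\tau)\ell])$, $\ell\in\cL$.
\item Let $f\in k(x)^r$ satisfy $(1-\tau)f\in\cB$. Then $\pp f\in\cL$, and if $\pp f=0$ then $f\in\cP$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:euler}, $L(\Phi,1)\neq0$ in $\C_\infty$. So the $\infty$-adic value $\mathcal D(1)$ is invertible. For $\ell\in\cL$, the series $f_\ell:=\ell+\sum_{i\geq0}\tau^i\nu\ell$ converges to the same Laurent series in $\cK^r$ and in $(\cL\otimes\C_\infty)\oplus\cN^{\rm an}$. It satisfies
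$$(1-\tau)f_\ell=[(1-\tau)\ell]=:b_\ell,\qquad\pp f_\ell=\mathcal D(1)\ell.$$
Since $f_\ell=\sum_{i<m}\tau^ib_\ell+\tau^mf_\ell$, Equation \eqref{eq:split} gives
$$\mathcal D(1)\ell=a_m(b_\ell)+B_m\big(f_\ell(\theta^{q^m})\big).$$
This proves the first point over $\C_\infty$, hence over $k$.

For the second, write $[f]=c+\ell$ with $c\in\cP$ and $\ell\in\cL$. Then $f-c-f_\ell$ lies in $\cN$, and its image under $1-\tau$ lies in $\cB\cap\cN=0$. So $f=c+f_\ell$ as Laurent series, and therefore as meromorphic functions on $|x|\geq R$. Thus $\pp f=\mathcal D(1)\ell$ has order at most $N$, and it vanishes only if $\ell=0$.
\end{proof}

\subsection{The $P$-adic side}

Let $\DD\subset\C_P$ be the union of the closed discs of radius $|P|_P^q$ around the roots of $P$. It contains $\theta^{q^m}$ for all $m\geq1$, and contains no $\theta^{1/q^i}$ with $i\geq0$. It is stable under $x\mapsto x^q$. Hence $\tau$ is a bounded operator on the Banach space $\mathcal O(\DD)^r$ of vectors of analytic functions on $\DD$, and this space contains $\cS$.

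\begin{prop}\label{prop:padic}
Let $b\in\cS$.
\begin{enumerate}
\item The equation $(1-\tau)g=b$ has a unique solution $g_b$ in $\prod_{P(\xi)=0}\C_P[[x-\xi]]^r$. Its coefficients lie in a finite extension of $K$, and it converges on $\DD$.
\item The series $e_P(z)\Log_z(b)$ is entire over $\C_P$. The resulting value of $\Log_z(b)$ at $z=1$ is
\begin{equation}\label{eq:logP}
\Log_P(b)=a_m(b)+B_m\big(g_b(\theta^{q^m})\big).
\end{equation}
\item If $b=(1-\tau)f$ with $f\in k(x)^r$, then $\Log_P(b)=\pp f$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $1-\tau$ is bijective modulo $P(x)$, since $e_P(1)\neq0$. It is bijective on the multiples of $P(x)$, since $\tau^i(P(x)h)=P(x)^{q^i}\tau^ih$. This gives existence and uniqueness of $g_b$ over any field containing the roots of $P$ and the coefficients of $\Phi$ and $b$.

By Cramer's rule modulo $P(x)$, there are $c\in\cP[z]$ and $h\in\cS[z]$ with $e_P(z)b=(1-z\tau)c+P(x)h$. As formal series in $z$,
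$$e_P(z)\sum_{i\geq0}z^i\tau^ib=c+\sum_{i\geq0}z^iP(x)^{q^i}\tau^ih.$$
The supremum of $|P(x)|_P$ on $\DD$ is less than $1$. So the right-hand side is an entire function of $z$ with values in $\mathcal O(\DD)^r$. By uniqueness, its value at $z=1$ is $e_P(1)g_b$. Moreover, \eqref{eq:split} gives
$$\Log_z(b)=\sum_{i<m}z^i\pp(\tau^ib)+z^mB_m\Big(\sum_{i\geq0}z^i(\tau^ib)(\theta^{q^m})\Big).$$
The first two points follow.

For the third, write $f=\sum_{i<j}\tau^ib+\tau^jf$. Since $\|\tau^jf\|\to0$ and $\tau^ib\in\C_\infty\langle x\rangle^r$, we get $f\in\C_\infty\langle x\rangle^r$. So $f$ has no pole at the roots of $P$, and $f=g_b$ by uniqueness. We conclude by taking $j=m$ and applying \eqref{eq:split}.
\end{proof}

By Propositions \ref{prop:det} and \ref{prop:padic}, $L_P(\Phi,z)$ becomes entire over $\C_P$ after multiplication by a power of $e_P(z)$. Since $e_P(1)\neq0$, its order $\ord_{z=1}L_P(\Phi,z)$ is well defined. It is the usual order whenever the series converges on the closed unit disc.

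\section{Algebraic independence}\label{sec:indep}

The goal of this section is the following result.

\begin{theorem}\label{th:indep}
Let $\Phi\neq0$ be contracting, with $M_\Phi$ simple. Let $b_1,\ldots,b_w\in\cS$ be $k$-linearly independent modulo $(1-\tau)k(x)^r$. For every large multiple $m$ of $d$, the $rw$ coordinates of the vectors $g_{b_j}(\theta^{q^m})$ are algebraically independent over $k$.
\end{theorem}

We first compute a Galois group, along the lines of the Kummer theory of \cite{Pap,Har}. Call a $\tau$-module over $k(x)$ \emph{\'etale} if it is spanned by the image of $\tau$. This property passes to submodules and quotients. The module $M:=M_\Phi$ is \'etale, because the span of $\tau M$ is a nonzero submodule. Hence so is
$$M':=M^{\oplus w}\oplus k(x)\epsilon,\qquad\tau\epsilon:=\epsilon+(b_1,\ldots,b_w).$$

The \'etale $\tau$-modules form a rigid abelian tensor category. The endomorphism ring of its unit is $k$, and forgetting $\tau$ is a fibre functor over $k(x)$. Let $\mathcal T$ be the Tannakian subcategory generated by $M'$. As $k$ is algebraically closed, $\mathcal T$ has a fibre functor $\omega$ over $k$ \cite[Corollaire 6.20]{Del}. This functor identifies $\mathcal T$ with the category of representations of a closed subgroup scheme $G\subseteq\GL(\omega(M'))$. Let $\Gamma:=G(k)$.

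The next lemma allows us to work with $\Gamma$ rather than $G$. The same phenomenon occurs for stratified bundles \cite{dS}.

\begin{lemma}\label{lem:reduced}
For $X\in\mathcal T$, every $\Gamma$-stable subspace of $\omega(X)$ is of the form $\omega(X')$ for a submodule $X'\subseteq X$.
\end{lemma}

\begin{proof}
Let $e=q^a$. For a vector space $X$, let $X^{[e]}\subseteq\Sym^eX$ be the span of the $e$-th powers. The $e$-th powers of a basis of $X$ form a basis of $X^{[e]}$, and in these bases the entries of matrices are raised to the power $e$. The space $X^{[e]}$ is also the image of the symmetric tensors in $X^{\otimes e}$, since the nontrivial multinomial coefficients of order $e$ are divisible by $p$. So for $X\in\mathcal T$ we have $X^{[e]}\in\mathcal T$ and $\omega(X^{[e]})=\omega(X)^{[e]}$.

A submodule $Y\subseteq X^{[e]}$ is spanned by $\tau^aY$. The elements of $\tau^aY$ have coordinates in $k(x^e)$, so they are $e$-th powers of elements of $X$. Therefore $Y=X'^{[e]}$, where $X':=\{v\in X:v^e\in Y\}$ is a submodule of $X$.

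Now let $S\subseteq\omega(X)$ be $\Gamma$-stable. The matrix coefficients from $S$ to $\omega(X)/S$ are nilpotent functions on $G$. Hence $S^{[e]}$ is $G$-stable for large $e$. By the above, $S^{[e]}=\omega(X')^{[e]}$ for some submodule $X'$, and then $S=\omega(X')$.
\end{proof}

Put $U:=\omega(M)$. The coefficient of $\epsilon$ is a morphism $Y_0$ from $M'$ to the unit object. So $\Gamma$ acts on the affine hyperplane $\mathbb A:=\{Y_0=1\}\subset\omega(M')$, whose space of translations is $U^w$.

\begin{prop}\label{prop:translations}
The group $\Gamma$ contains all translations of $\mathbb A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:reduced}, $U$ is an irreducible representation of $\Gamma$. Its determinant has infinite order. Otherwise a power of it would be trivial on $G$, and we would have $(\det\Phi)^j=f/\varphi(f)$ with $j\geq1$ and $f\in k(x)^*$. This would give $\|\det\Phi\|=1$, whereas $\|\det\Phi\|^m=\|\det\Phi_m\|\to0$.

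The kernel $\Gamma_1$ of $\Gamma\to\GL(U)$ acts by translations. It is thus a closed $\Gamma$-stable subgroup of $U^w$. Suppose $\Gamma_1\neq U^w$. The nontrivial unipotent group $U^w/\Gamma_1$ has a nonzero homomorphism to $\mathbb G_a$. So the additive polynomials vanishing on $\Gamma_1$ form a nonzero subrepresentation of
$$\Hom(U^w,\mathbb G_a)=\bigoplus_{a\geq0}\big((U^\vee)^{[p^a]}\big)^{\oplus w}.$$
The Frobenius twists $(U^\vee)^{[p^a]}$ are irreducible. They are pairwise non-isomorphic, since their determinants differ. By Schur's lemma, there is a nonzero $(c_j)\in k^w$ such that $\Gamma_1$ lies in the kernel of the map $U^w\to U$, $(y_j)\mapsto\sum c_jy_j$.

Consider the corresponding quotient of $M'$,
$$M'':=M\oplus k(x)\epsilon,\qquad\tau\epsilon=\epsilon+\textstyle\sum_jc_jb_j,$$
and let $\Gamma_2$ be the image of $\Gamma$ in $\GL(\omega(M''))$. Since $\Gamma_1$ acts trivially on $\omega(M'')$, the group $\Gamma_2$ acts faithfully and irreducibly on $U$. Its identity component $\Gamma_2^\circ$ is therefore reductive. The determinant of $U$ is nontrivial on $\Gamma_2^\circ$, so the connected centre $Z$ of $\Gamma_2^\circ$ acts nontrivially on $U$. As $Z$ is normal in $\Gamma_2$, we get $U^Z=0$. As $Z$ is a torus, $\omega(M'')^Z$ is a $\Gamma$-stable line complementary to $U$.

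By Lemma \ref{lem:reduced}, this line comes from a submodule $k(x)(\epsilon+f)$ with $f\in M$. Then $\tau(\epsilon+f)=\epsilon+f$, that is, $\sum c_jb_j=(1-\tau)f$. This contradicts the hypothesis on the $b_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:indep}]
Let $\Omega:=\prod_{P(\xi)=0}k((x-\xi))$ and $g:=(g_{b_1},\ldots,g_{b_w})$. The vector $\epsilon+g\in M'\otimes\Omega$ is $\tau$-invariant. Hence the forms in $\Sym^j(M'^\vee)$ that vanish at $\epsilon+g$ make up a submodule $I_j$, which does not contain $Y_0^j$. So $\bigoplus_j\omega(I_j)$ is a $\Gamma$-stable homogeneous ideal containing no power of $Y_0$. By the Nullstellensatz, it has a zero in $\mathbb A$. By Proposition \ref{prop:translations}, it vanishes on all of $\mathbb A$. Thus $I_j=0$ for all $j$, which means that no nonzero polynomial over $k(x)$ vanishes at $g\in\Omega^{rw}$.

Suppose that a nonzero polynomial over $k(x)$ vanishes at the component of $g$ at one root $\xi$. Applying $\varphi$ and substituting $\varphi(g_{b_j})=\Phi^{-1}(g_{b_j}-b_j)$, we get a nonzero polynomial vanishing at the component at $\xi^{1/q}$. We obtain in this way a polynomial for each of the $d$ roots. Their product vanishes at $g$, a contradiction. So at each root, the $rw$ coordinates of $g$ are algebraically independent over $k(x)$.

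Let $\xi$ be the root with $|\theta-\xi|_P<1$, and put $u=x-\xi$. Then $\varphi^d(u)=u^{q^d}$, and
$$\varphi^d(g_{b_j})=\Phi_d^{-1}\Big(g_{b_j}-\sum_{i<d}\tau^ib_j\Big).$$
So $y=(1,g)$ satisfies a system as in Theorem \ref{th:fernandes}, with $b=q^d$. If $d\mid m$, then $\alpha:=\theta^{q^m}-\xi=(\theta-\xi)^{q^m}$. For large $m$, it is smaller than all nonzero poles of $C$ and $C^{-1}$. Theorem \ref{th:fernandes} now gives the result.
\end{proof}

\section{Order of vanishing of $L_P(\Phi,z)$}\label{sec:main}

\begin{theorem}\label{th:main}
For every contracting matrix $\Phi$ and every $P$,
$$\ord_{z=1}L_P(\Phi,z)=\muss(M_\Phi).$$
\end{theorem}

\begin{proof}
$\bullet$ \emph{Reduction to the simple case.} A submodule of $M_\Phi$ meets $k[x]^r$ in a direct summand. So there is $S\in\GL_r(k[x])$ such that $\Phi'=S^{-1}\Phi\varphi(S)$ is block triangular, with diagonal blocks giving the composition factors. These blocks are contracting, since $\Phi'_m=S^{-1}\Phi_m\varphi^m(S)$. Each $e_Q$ is the product of the corresponding factors for the blocks. We may therefore assume that $M_\Phi$ is simple. If $\Phi=0$, both sides are zero, so we also assume $\Phi\neq0$.

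\medskip
$\bullet$ \emph{Removing the trivial zero.} Let $V:=V(M_\Phi)\subset\cK^r$ and $\mu:=\dim V$. An element of $V$ is fixed by a power of $\tau$, while $\|\tau^jc\|\to0$ for $c\in\cP$. Hence $V\cap\cP=0$. The spaces $\cP+\cN$ decrease as $N$ grows, with intersection $\cP$. As $V$ has finite dimension, we can choose $N$ so large that $V\cap(\cP+\cN)=0$. Write
\begin{equation}\label{eq:decomp}
\cK^r=\cP\oplus\cN\oplus H,\qquad H=V\oplus H'.
\end{equation}
The map $\iota:H\to\cL$, $h\mapsto\pp[h]$, is an isomorphism, and $h-\iota h\in\cP+\cN$. The map $f\mapsto\Log_z([(1-z\tau)f])$ vanishes on $\cP$ and on $\cN$. So $\mathcal D(z)\iota h=\Log_z([(1-z\tau)h])$ for $h\in H$. Define
$$\beta_z:H\to\cB[z],\qquad\beta_z(v+h'):=[v]+[(1-z\tau)h']\quad(v\in V,\ h'\in H').$$
Then
$$\mathcal D(z)\circ\iota=\Log_z\circ\,\beta_z\circ\big((1-z\tau)|_V\oplus\mathrm{id}_{H'}\big).$$
Since $\tau$ is unipotent on $V$, Proposition \ref{prop:det} gives
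$$L_P(\Phi,z)=e_P(z)\,(1-z)^\mu\,\det\big(\iota^{-1}\circ\Log_z\circ\,\beta_z\big).$$
Put $\beta:=\beta_1$. It remains to prove that $\Log_P\circ\,\beta:H\otimes\C_P\to\cL\otimes\C_P$ is bijective.

\medskip
$\bullet$ \emph{The rational part.} Let $H_0:=\{h\in H:\beta h\in(1-\tau)k(x)^r\}$. We claim that $\Log_P\circ\,\beta$ maps $H_0$ injectively into $\cL$. Let $h=v+h'\in H_0$, and write $\beta h=(1-\tau)f$. By Proposition \ref{prop:padic} and Corollary \ref{cor:infinity}, $\Log_P(\beta h)=\pp f\in\cL$, and if this vanishes then $f\in\cP$. In that case
$$v+(1-\tau)(h'-f)\in\cN=(1-\tau)\cN.$$
So $(1-\tau)(h'-f-\lambda)=-v$ for some $\lambda\in\cN$. By the definition of $V$, this implies $h'-f-\lambda\in V$. Now \eqref{eq:decomp} forces $h'=f=\lambda=0$, and then $v=0$. This proves the claim.

\medskip
$\bullet$ \emph{The transcendental part.} Choose a complement $H_1$ of $H_0$ in $H$, with basis $h_1,\ldots,h_w$. The vectors $b_j:=\beta h_j$ are independent modulo $(1-\tau)k(x)^r$. Fix $m$ as in Theorem \ref{th:indep}, with $q^m\geq N$. Let $\psi:H\to\cL$ be the $k$-linear map equal to $\Log_P\circ\,\beta$ on $H_0$ and to $a_m\circ\beta$ on $H_1$. For a linear map $Y:H\to k^r$ vanishing on $H_0$, put
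$$\Delta(Y):=\det\big(\iota^{-1}\circ(\psi+B_mY)\big).$$
This is a polynomial over $k$ in the $rw$ coordinates of the $Y(h_j)$. By \eqref{eq:logP}, the determinant of $\iota^{-1}\circ\Log_P\circ\,\beta$ is its value at $Y(h_j)=g_{b_j}(\theta^{q^m})$. By Theorem \ref{th:indep}, it suffices to show that $\Delta$ is not the zero polynomial.

Let $\ell=\iota(v+h')\in\cL$. Modulo $(1-\tau)\cP$, we have
$$[(1-\tau)\ell]\equiv[(1-\tau)(v+h')]=\beta\big((1-\tau)v+h'\big).$$
Also, $a_m((1-\tau)c)=-B_m(c(\theta^{q^m}))$ for $c\in\cP$. Corollary \ref{cor:infinity} therefore gives $a_m(\beta H)+B_m(k^r)=\cL$. By \eqref{eq:logP}, the maps $\psi$ and $a_m\circ\beta$ agree modulo $B_m(k^r)$. Hence
$$\psi(H)+B_m(k^r)=\cL.$$
Choose a complement $\cL'$ of $\psi(H)$ in $\cL$ contained in $B_m(k^r)$. It has the same dimension as $\ker\psi$. By the claim, $\ker\psi$ has a complement in $H$ containing $H_0$. Let $Y$ vanish on this complement, and choose it on $\ker\psi$ so that $B_mY$ maps $\ker\psi$ onto $\cL'$. Then $\psi+B_mY$ is bijective, so $\Delta(Y)\neq0$.
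\end{proof}

\begin{remark}
If $z_0\in k$ and $0<|z_0|\leq1$, then $z_0\Phi$ is contracting. So the order of $L_P(\Phi,z)$ at $z_0$ is $\muss(M_{z_0\Phi})$. This applies to all roots of unity. The contraction hypothesis cannot be dropped: for $\Phi=1$ we have $\muss(M_\Phi)=1$, whereas $L_P(\Phi,z)=1-z^d$ has a multiple zero at $z=1$ when $p\mid d$.
\end{remark}

\section{Order of vanishing of $L_P(E/\OF)$}\label{sec:anderson}

Let $E/\OF$ be an Anderson module. Choosing an $A$-basis of $\OF$ turns the functor $B\mapsto E(\OF\otimes_AB)$ into an Anderson module over $A$, the Weil restriction of $E$. It has the same Euler factors as $E$. Its exponential over an extension $K'/K_\infty$ is that of $E$ on $\Lie_E(F\otimes_KK')$. In the constructions and proofs below, we may therefore assume $F=K$.

Write $E_\theta=\sum_{i=0}^DE_i\tau^i$ with $D\geq1$ and $E_i\in\Mat_{n\times n}(A)$. Put $r:=nD$ and
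$$C_i:=(\theta-E_0(x))^{-1}E_i(x),\qquad\Phi:=\begin{pmatrix}C_1&\cdots&C_{D-1}&C_D\\\mathrm I_n&&&0\\&\ddots&&\vdots\\&&\mathrm I_n&0\end{pmatrix}.$$
The entries of $\Phi$ lie in $K[x,\frac1{x-\theta}]$, because $E_0(x)-x$ is nilpotent. Let $M_E\subseteq K(x)^r$ be the span of the columns of $\Phi_m$ for large $m$. It is a submodule, and $\tau$ is nilpotent on $K(x)^r/M_E$.

The $t$-motive of $E$ is $\Mat_{1\times n}(K\{\tau\})$, with $t$ acting by right multiplication by $E_\theta$ \cite{And86}. We tensor it with $K(t)$ over $K[t]$, and rename $(\theta,t)$ as $(x,\theta)$. We call the result $\mathfrak M$ the \emph{rational $t$-motive} of $E$. If $E$ is abelian, its dimension is the rank of $E$.

\begin{lemma}\label{lem:companion}
The matrix $\Phi$ is contracting, $L_P(\Phi,z)=L_P(\Et/\widetilde A)$, and $M_E$ is the dual of $\mathfrak M$.
\end{lemma}

\begin{proof}
We have $\|C_i\|\leq q^{-1}$. Let $c=\theta^{1/D}$. Conjugating by the block diagonal matrix with blocks $1,c,\ldots,c^{D-1}$ replaces $C_i$ by $c^{i-1}C_i$ and $\mathrm I_n$ by $c^{-1}\mathrm I_n$. The result has norm at most $q^{-1/D}$, so $\Phi$ is contracting.

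The monic generator of the Fitting ideal of a finitely generated torsion $\widetilde A$-module is the characteristic polynomial of the action of $\theta$. The inverse of the Euler factor at $Q$ is therefore
$$\frac{\det\big(\theta-\sum_{i\geq0}z^iE_i(x)\varphi^i\big)}{\det(\theta-E_0(x))}=\det\Big(1-\sum_{i\geq1}z^iC_i\varphi^i\Big),$$
where the operators act on $(K(z)[x]/Q(x))^n$. Block elimination shows that this is $e_Q(z)$.

Over $K(x)\{\tau\}$, the module $\mathfrak M$ is presented by a column $\gamma$ of $n$ generators with the relation $\gamma=\sum_{i\geq1}C_i\tau^i\gamma$. Equivalently, it is presented by the column $\delta=(\gamma,\tau\gamma,\ldots,\tau^{D-1}\gamma)$ with the relation $\delta=\Phi\,\tau\delta$. A linear form $u$ on $\mathfrak M$ is thus a sequence $u_j=u(\tau^j\delta)\in K(x)^r$ such that $u_j=\varphi^j(\Phi)u_{j+1}$. Each $u_j$ lies in the column span $S_j$ of $\varphi^j(\Phi_m)$, $m\gg0$. The maps $\varphi^j(\Phi):S_{j+1}\to S_j$ are surjections between spaces of the same dimension. So $u\mapsto u_0$ identifies $\mathfrak M^\vee$ with $S_0=M_E$. The dual action is given by $(\tau u)_{j+1}=\varphi(u_j)$, so that $(\tau u)_0=\Phi\varphi(u_0)$.
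\end{proof}

\begin{theorem}\label{th:anderson}
For every Anderson module $E/\OF$ and every $P$,
$$\ord_{z=1}L_P(\Et/\widetilde{\OF})=\muss(M_E).$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:companion} and Theorem \ref{th:main}, the order is $\muss(M_\Phi)$. By Lemma \ref{lem:mu}, this can be computed over $K(x)$. The composition factors of $K(x)^r/M_E$ have $\tau=0$, so they do not contribute.
\end{proof}

We now relate $\mu$ to periods, by means of Anderson's generating functions \cite{And86}. Let $e,h\geq1$ with $p\nmid h$. Let $y^h=x$ and $\varphi(y)=y^q$. For a $\tau$-module $M$ over $K(x)$, set
$$V_{e,h}(M):=\{v\in M\otimes K((1/y)):\tau^ev=v\}.$$
As in Lemma \ref{lem:mu}, this functor is left exact and $\dim_KV_{e,h}(M)\leq\dim M$.

\begin{lemma}\label{lem:periods}
Let $K'=\F_{q^e}((\theta^{-1/h}))$. The kernel of $\exp_E$ on $\Lie_E(K')$ has rank $\dim_KV_{e,h}(M_E)$ over $A$. In particular, $\mu(E)=\mu(M_E)$.
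\end{lemma}

\begin{proof}
In this proof, we extend $\varphi$ from $K((1/y))$ to $\F_{q^e}(\theta)((1/y))$ by letting it act on $\F_{q^e}$ as the $q$-th power. The $\tau^e$-invariant vectors in $\F_{q^e}(\theta)((1/y))^r$ form the space $\F_{q^e}\otimes_{\F_q}V_{e,h}(M_E)$. By Galois descent, the $\tau$-invariant vectors form a $K$-vector space of dimension $\dim_KV_{e,h}(M_E)$.

Let $\mathcal A:=\F_{q^e}[\theta]((1/y))$. This ring contains the entries of $\Phi$. Write a $\tau$-invariant vector as $v=v'+v''$, where $v'$ is a Laurent polynomial in $y$ and $v''$ has degree so negative that $\tau^iv''\to0$. Then $v''=-\sum_{i\geq0}\tau^i(1-\tau)v'$. After multiplying by a nonzero element of $A$, we have $v'\in\mathcal A^r$, and hence $v\in\mathcal A^r$. It is therefore enough to identify the $A$-module of $\tau$-invariant vectors in $\mathcal A^r$ with the kernel of $\exp_E$.

These vectors are the $(f,\varphi f,\ldots,\varphi^{D-1}f)$ with $f\in\mathcal A^n$ and $\theta f=\sum_{i\geq0}E_i(x)\varphi^if$. An element of $\mathcal A^n$ is a series $f=\sum_{j\geq0}f_j\theta^j$ with $f_j\in\F_{q^e}((1/y))^n$ tending to $0$. Identify $\F_{q^e}((1/y))$ with $K'$ through $y\mapsto\theta^{1/h}$. The equation becomes
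$$E_\theta(f_j)=f_{j-1},\qquad f_{-1}=0.$$
A period $\lambda\in\Lie_E(K')$ gives such a sequence, namely $f_j=\exp_E(E_0^{-j-1}\lambda)$. Conversely, $\exp_E$ and $\log_E$ are inverse isometries near $0$. So for such a sequence, $E_0^{j+1}\log_E(f_j)$ is independent of $j\gg0$, and it is the unique period giving rise to $(f_j)$. This bijection is $A$-linear.

For the last assertion, take $h=1$ and let $e$ be a large power of $p$.
\end{proof}

\begin{theorem}\label{th:periods}
For every Anderson module $E/\OF$ and every $P$,
$$\mu(E)\leq\ord_{z=1}L_P(\Et/\widetilde{\OF})\leq\dim M_E.$$
The first inequality is an equality if $M_E$ is semisimple or if $E$ has tame periods. In these cases, $L_P(E/\OF)=0$ if and only if $\exp_E$ is not injective on $\Lie_E(F_\infty)$.
\end{theorem}

\begin{proof}
The inequalities and the semisimple case follow from Theorem \ref{th:anderson} and Lemmas \ref{lem:mu} and \ref{lem:periods}.

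Suppose that $E$ has tame periods. Every finite tame extension of $K_\infty$ embeds in some $\F_{q^e}((\theta^{-1/h}))$ with $p\nmid h$. We may assume that $q^e\equiv1\pmod h$ and that $e$ is divisible by a power of $p$ exceeding $\dim M_E$. By Lemma \ref{lem:periods}, $\dim V_{e,h}(M_E)=\dim M_E$. Counting dimensions, we see that the same equality holds for all subquotients of $M_E$, and that $V_{e,h}$ is exact on them.

The decomposition $K((1/y))=\bigoplus_{i=0}^{h-1}y^iK((1/x))$ is stable under $\varphi^e$. So $V_{e,1}$ is a direct summand of the functor $V_{e,h}$, and it is exact on these subquotients. So is $V$, which is the generalized eigenspace of $\tau$ on $V_{e,1}$ for the eigenvalue $1$. Hence $\muss(M_E)=\mu(M_E)$.

Finally, $\mu(M_E)>0$ if and only if $V_{1,1}(M_E)\neq0$. By Lemma \ref{lem:periods}, this means that $\exp_E$ is not injective on $\Lie_E(F_\infty)$.
\end{proof}

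The next example shows that some hypothesis is needed. It is $A$-finite of rank $2$, and its dual $t$-motive satisfies $\sigma N=(t-\theta)N$. So the vanishing criterion of \cite{KC} does not extend to rank $2$.

\begin{prop}\label{prop:example}
Let $q\geq3$, and let $E/A$ be given by
$$E_\theta=\theta\,\mathrm I_2+\begin{pmatrix}1&\theta^2\\0&-\theta\end{pmatrix}\tau.$$
Then $\mu(E)=0$, so $\exp_E$ is injective on $\Lie_E(K_\infty)$. However, $L_P(\Et/\widetilde A)$ has a simple zero at $z=1$ for every $P$.
\end{prop}

\begin{proof}
The composition factors of $M_E$ are given by $1/(\theta-x)$ and $-x/(\theta-x)$. By Lemma \ref{lem:mu}, they have $\mu=0$ and $\mu=1$ respectively. So the order is $1$.

Let $(f_1,f_2)\in K((1/x))^2$ be $\tau$-invariant. If $f_2\neq0$, then $\deg f_2=0$, and
$$(\theta-x)f_1-\varphi(f_1)=x^2\varphi(f_2)$$
has degree $2$. But the left-hand side has degree at most $1$ if $\deg f_1\leq0$, and degree $q\deg f_1\geq3$ otherwise. Thus $f_2=0$. Then $f_1=0$, because the first factor has $\mu=0$.
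\end{proof}

\section{$P$-adic Dirichlet-Goss $L$-series}\label{sec:dirichlet}

\begin{theorem}\label{th:dirichlet}
Let $\chi$ be a Dirichlet character of type $s$, and let $n\geq1$. For every $P$,
$$\ord_{z=1}L_P(n,\chi,z)=\begin{cases}1&\text{if }n\equiv s\pmod{q-1},\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
Take $r=1$ and
$$\Phi:=\frac{(\eta_1-x)\cdots(\eta_s-x)}{(\theta-x)^n}.$$
Since $\|\Phi\|=q^{-n}$, it is contracting. If $\xi$ is a root of $Q$, then $\Phi_{\deg Q}(\xi)$ is the product of the values of $\Phi$ at all roots of $Q$, which is $\chi(Q)/Q^n$. Hence $L_P(\Phi,z)=L_P(n,\chi,z)$. The leading term of $\Phi$ at infinity is $(-1)^{s-n}x^{s-n}$, and $(-1)^{s-n}=1$ in $\F_q$ when $q-1\mid s-n$. We conclude by Theorem \ref{th:main} and the third point of Lemma \ref{lem:mu}.
\end{proof}

\section{$P$-adic Artin-Goss $L$-series}\label{sec:artin}

Let $F/K$ be a finite Galois extension with group $G$. Let $W$ be a finite-dimensional representation of $G$ over $\overline{\F}_q$. For $n\geq1$, set
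$$L_P(n,W,z):=\prod_{Q\neq P}\det\big(1-z^{\deg Q}Q^{-n}\Frob_Q\mid W^{I_Q}\big)^{-1},$$
where $\Frob_Q$ is an arithmetic Frobenius and $I_Q$ an inertia group at $Q$. No Euler factor has a zero or a pole at $z=1$.

\begin{theorem}\label{th:artin}
For every $P$, the order of $L_P(n,W,z)$ at $z=1$ is the algebraic multiplicity of $1$ as an eigenvalue of Frobenius on $\Hom_{I_\infty}(W^{\rm ss},\kappa^n)$.
\end{theorem}

\begin{proof}
The unramified Euler factors are multiplicative in exact sequences, so we may assume that $W$ is irreducible. Enlarging $F$, we may also assume that it contains an element $\lambda$ with $\lambda^{q-1}=-\theta$. Since $\widetilde\pi\in\lambda K_\infty^*$, the action of $G$ on $\lambda$ extends the character $\kappa$.

We now view $F$ as an extension of $\F_q(x)$, so that $\lambda^{q-1}=-x$. We let $\varphi$ act on $F$ as the $q$-th power, and trivially on $W$ and $k$. By Galois descent, $M_0:=(W^\vee\otimes_{\F_q}\OF)^G$ is a free $\overline{\F}_q[x]$-module of rank $\dim W$. Let $\Psi$ be the matrix of $\varphi$ in a basis of $M_0$. Then $\|\Psi\|\leq1$, so $\Phi:=(\theta-x)^{-n}\Psi$ is contracting.

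\medskip
$\bullet$ \emph{Euler factors.} Let $\xi$ be a root of an unramified prime $Q$. The fibre of $M_0$ at $\xi$ consists of the $W^\vee$-valued functions $f$ on the points $j:\OF\to\overline{\F}_q$ above $\xi$ such that $f(j\circ g)=g^{-1}f(j)$ for $g\in G$. Evaluation at one point $j$ identifies this fibre with $W^\vee$. We have $(\varphi^{\deg Q}f)(j)=f(j\circ\Frob_Q)$, so $\varphi^{\deg Q}$ acts as $\Frob_Q^{-1}$ on $W^\vee$. Hence $\det\Psi\neq0$, and $L_P(\Phi,z)$ and $L_P(n,W,z)$ have the same unramified Euler factors. By Lemma \ref{lem:euler}, they have the same order at $z=1$.

\medskip
$\bullet$ \emph{Simplicity.} The ring $\mathfrak F:=F\otimes_{\F_q(x)}k(x)$ is a product of function fields over $k$, which $\varphi$ permutes cyclically. An element fixed by $\varphi$ is a $q^j$-th power for all $j$, hence constant in each factor. So the fixed ring is $k$. By descent, $M_\Phi\otimes\mathfrak F=W^\vee\otimes\mathfrak F$.

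If $M'\subseteq M_\Phi$ is a submodule, then $M'\otimes\mathfrak F$ is spanned by its image under $\varphi$. Its reduced echelon basis with respect to a basis of $W^\vee$ is thus fixed by $\varphi$. So $M'\otimes\mathfrak F$ is spanned by a subspace of $W^\vee\otimes k$, which is $G$-stable. It follows that $M_\Phi$ is simple.

\medskip
$\bullet$ \emph{Computation of $\mu$.} Consider the Anderson-Thakur series
$$\Theta:=\lambda\prod_{i\geq0}\big(1-\theta/x^{q^i}\big)^{-1}\in F\otimes_{\F_q(x)}\cK.$$
It satisfies $\varphi(\Theta)=(\theta-x)\Theta$, and $G$ acts on it through $\kappa$. Multiplication by $\Theta^n$ therefore identifies $(W^\vee\otimes\kappa^n\otimes F\otimes\cK)^G$, with the operator $\varphi$, and $M_\Phi\otimes\cK$, with the operator $\tau$. Moreover,
$$F\otimes_{\F_q(x)}\cK=\prod_{v\mid\infty}(\F_v\otimes_{\F_q}k)((\varpi_v)),$$
where $\F_v$ is the residue field at $v$ and $\varpi_v$ is a uniformizer. As $\varphi(\varpi_v)=\varpi_v^q$, a vector fixed by a power of $\varphi$ has only constant terms.

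Fix $v\mid\infty$, and put $U:=\Hom_{I_\infty}(W,\kappa^n)\otimes_{\overline{\F}_q}k$. The $G$-invariant constant vectors form the space $(U\otimes_{\F_q}\F_v)^{\Gal(\F_v/\F_q)}$. As in the first step, this space is isomorphic to $U$, with $\varphi$ acting as the inverse of Frobenius. So $\mu(M_\Phi)$ is the stated multiplicity, and Theorem \ref{th:main} concludes the proof.
\end{proof}

\begin{cor}
Let $F/K$ be a finite separable extension, tamely ramified above $\infty$. For $n\geq1$, let
$$\zeta_{\OF,P}(n,z):=\sum_{\mathfrak a}\frac{z^{\deg\mathrm N\mathfrak a}}{(\mathrm N\mathfrak a)^n},$$
where $\mathfrak a$ runs over the ideals of $\OF$ prime to $P$ and $\mathrm N\mathfrak a\in A$ is the monic norm. Then
$$\ord_{z=1}\zeta_{\OF,P}(n,z)=\sum_{v\mid\infty,\ \widetilde\pi^n\in F_v}p^{\ord_p(f_v)},$$
where $f_v$ is the residue degree of $v$ over $\F_q$.
\end{cor}

\begin{proof}
Up to finitely many Euler factors, this series is $L_P(n,W,z)$, where $W$ is the permutation representation on the $K$-embeddings of $F$. The group $I_\infty$ acts on $W$ and $\kappa$ through a quotient of order prime to $p$. So we may replace $W^{\rm ss}$ by $W$ in Theorem \ref{th:artin}. The space $\Hom_{I_\infty}(W,\kappa^n)$ has one summand for each $v\mid\infty$. This summand is zero if $\kappa^n$ is ramified over $F_v$. Otherwise, Frobenius acts on it with characteristic polynomial $X^{f_v}-\kappa^n(\Frob_v)$. Thus $1$ is an eigenvalue exactly when $\widetilde\pi^n\in F_v$, and its multiplicity is then $p^{\ord_p(f_v)}$.
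\end{proof}

\end{document}
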